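\documentclass[cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\newcommand{\Oh}{\ensuremath{\mathcal{O}}}
\newcommand{\eps}{\ensuremath{\varepsilon}}
\newcommand{\dF}{\ensuremath{d_{\mathrm{F}}}}
\newcommand{\ddF}{\ensuremath{d_{\mathrm{dF}}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Fréchet Median Clustering in the Imbalanced Case: The Approximation Threshold Is 3}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Fréchet Median Clustering in the Imbalanced Case}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Fréchet distance, curve clustering, hardness of approximation}

\begin{document}
\maketitle

\begin{abstract}
Given $N$ polygonal curves, the $(k,\ell)$-median problem asks for $k$ center curves with at most $\ell$ vertices each that minimize the sum of the Fréchet distances from the input curves to their nearest centers. We show that it is NP-hard to approximate this problem within a factor of $3-\eps$, under the discrete and under the continuous Fréchet distance, already for $k=1$ and curves in 1D. For one center, only the NP-hardness of the exact problem, due to Buchin, Driemel, and Struijs, was known. The factor $3$ is optimal for every fixed $k$, and so is the corresponding factor $9$ for $(k,\ell)$-means. For every $\eta>0$, the bound persists if the algorithm may return $N^{1-\eta}$ centers with $\ell\cdot 2^{(\log \ell)^{1-\eta}}$ vertices each. In contrast, polynomially more vertices do help: for the discrete Fréchet distance in 1D, fixed $k$, and any integer $q\geq 1$, we compute a $(2+1/q)$-approximation whose centers have at most $\ell(\ell+2)^{q-1}$ vertices.
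\end{abstract}

\section{Introduction}
A set of trajectories or time series is often summarized by a few center curves that are close to the data in the Fréchet distance. Unrestricted centers tend to collect the details of all input curves. For this reason, Driemel, Krivošija, and Sohler~\cite{DKS16} bounded the number of vertices, or complexity, of the centers by a parameter~$\ell$. Given $N$ curves of complexity at most~$m$, the \emph{$(k,\ell)$-median problem} is to find $k$ such centers minimizing the sum of the distances to the nearest center. The \emph{$(k,\ell)$-means} and \emph{$(k,\ell)$-center} problems minimize the sum of the squares and the maximum instead. Many approximation schemes for $(k,\ell)$-median are known~\cite{DKS16,BDS20,NT20,BDR21,CH23,DHPS25,DHPSY26}, but none is polynomial in~$\ell$. In time polynomial in~$\ell$ one can obtain constant factors, for instance $12$ for the discrete Fréchet distance~\cite{BDS20}. On the other side, Buchin, Driemel, and Struijs~\cite{BDS20} proved that finding an exact median is NP-hard already for $k=1$. The best factor achievable in polynomial time remained open, even for a single center in 1D. We determine it for every fixed~$k$.

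\subparagraph*{Related Work.}
The center objective is better understood. Buchin et al.~\cite{BDG19} gave a $3$-approximation for $(k,\ell)$-center under the discrete Fréchet distance, and under the continuous one in the plane. For $k=1$, they proved lower bounds between $1.5-\eps$ and $2.598$, depending on the dimension and the variant. More recently, Buchin, Conradi, Deryckere, Hagedoorn, and Rehs~\cite{BCD25} announced a tight lower bound for $(k,\ell)$-center, and we do not claim the factor $3$ as new for that objective. A lower bound for the maximum has to keep only one input curve far away from the centers. For the sum, almost all of them have to be far away.

Cohen-Addad, Karthik, and Lee~\cite{CKL21} showed that $k$-median with unrestricted centers is NP-hard to approximate within $2-\eps$ in high-dimensional $L_\infty$-space, and this space can be embedded into the space of curves~\cite{DKS16}. However, for fixed $k$ no construction with $m\leq \ell$ can give a bound above~$2$, because the best $k$ input curves are then a $2$-approximation. A stronger bound needs input curves that are longer than the centers.

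For two curves, this imbalanced case was studied by Blank~\cite{Blank26}. Her lower bounds for computing the Fréchet distance hide a long list of gadgets inside a ball of radius~$1$. The short curve can skip any part of the list with a single vertex, or it can follow a gadget from outside the ball. Padding at both ends lets the curves slide along each other, which selects the gadget that is followed. She also showed that in 1D the error of an optimal discrete simplification can be halved if each vertex is replaced by an alternation of two values. We use both ideas.

\begin{table}
\caption{Polynomial-time approximation of curve clustering when $\ell$ is part of the input. The factors refer to $\cost_z$ from \Cref{sec:prelim}, so they have to be squared for $(k,\ell)$-means.}\label{tab:results}
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Objective & Setting & Center complexity & Factor & \\
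\hline\hline
\multicolumn{5}{|c|}{Upper Bounds}\\
\hline
center & discrete, or continuous in 2D & $\ell$ & $3$ & \cite{BDG19}\\
median & discrete & $\ell$ & $12$ & \cite{BDS20}\\
all, fixed $k$ & discrete, or continuous in 2D & $\ell$ & $3+\eps$ & Thm.~\ref{thm:upper}\\
all, fixed $k$ & discrete in 1D & $\ell(\ell+2)^{q-1}$ & $2+1/q$ & Thm.~\ref{thm:tradeoff}\\
\hline\hline
\multicolumn{5}{|c|}{Lower Bounds}\\
\hline
center & $k=1$, in 1D or 2D & $\ell$ & $1.5-\eps$ to $2.598$ & \cite{BDG19}\\
center & announced & $\ell$ & tight & \cite{BCD25}\\
median & $k=1$, both variants in 1D & $\ell$ & exact & \cite{BDS20}\\
all & $k=1$, both variants in 1D & $\ell\cdot 2^{(\log\ell)^{1-\eta}}$ & $3-\eps$ & Thm.~\ref{thm:lower}\\
\hline
\end{tabular}
\end{table}

\subparagraph*{Our Results.}
Our main result is \Cref{thm:gap}. For every $\eta>0$, it is NP-hard to tell whether one curve of complexity~$\ell$ is within distance $1$ of \emph{all} $N$ input curves, or whether every curve of complexity $\ell\cdot 2^{(\log\ell)^{1-\eta}}$ has distance at least $3$ to \emph{all but $N^\eta$} of them. This rules out every factor below $3$ for $(k,\ell)$-median and below $9$ for $(k,\ell)$-means, in every dimension and for both variants of the distance. It does so even for algorithms that use far more centers and vertices than the optimum (\Cref{thm:lower}).

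The reduction starts from the following PCP theorem. All logarithms have base~$2$.

\begin{theorem}[Dinur, Fischer, Kindler, Raz, and Safra~\cite{DFKRS11}]\label{thm:pcp}
For every $\beta\in(0,1)$ there is a constant $r$ such that the following is NP-hard. Given $n$ constraints, each depending on at most $r$ variables over an alphabet of size at most $n$, distinguish whether all constraints can be satisfied or every assignment satisfies at most a $2^{-(\log n)^\beta}$ fraction of them.
\end{theorem}

Our input curves are sequences of high spikes with a long zigzag in front of each spike. Most zigzags lie in the unit ball and cost the center one vertex. A few have amplitude $3$, and a center at distance less than $3$ must follow them vertex by vertex. These amplitudes are those of the buffer and letter gadgets in~\cite{BDG19}. As in~\cite{Blank26}, every input curve can slide along the center. A short center exists if the curves can be shifted so that their large zigzags mostly coincide.

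The difficulty is to control the shifts. In a yes-instance the input curves have pairwise distance at most~$2$, while a pair of curves can exclude a center of radius less than $3$ only by two aligned points at distance~$6$. By the triangle inequality, some illegal shifts cannot be excluded in this way. We therefore encode the instance twice, at two different scales, and show that a center cannot profit from illegal shifts in both copies at once. Concatenating many such curves then turns the bound for the maximum into a bound for almost all curves.

On the algorithmic side, we extend the compressed simplification of~\cite{Blank26} from two values to $q$ values and shorten it. For the discrete Fréchet distance in 1D this gives the factor $2+1/q$ with centers of complexity $\ell(\ell+2)^{q-1}$ (\Cref{thm:tradeoff}). In particular, our lower bound cannot be extended to centers of complexity $\ell(\ell+2)$ unless $\mathrm{P}=\mathrm{NP}$. Finally, a standard argument shows that the factor $3$ is attained, up to $\eps$, for every fixed $k$ (\Cref{thm:upper}). If $k$ is part of the input and no additional centers are allowed, the lower bound still holds, but we have no matching algorithm for the median. See \Cref{tab:results} for an overview.

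\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$. Sums, differences, and multiples of sets of integers are taken elementwise. A curve $P=\langle P(1),\dots,P(m)\rangle$ in Euclidean space is the map $P\colon[1,m]\to\mathbb{R}^d$ that interpolates linearly between its vertices, and $|P|=m$ is its complexity. Its restriction to $[s,t]$ is $P[s,t]$. The curve $P\circ Q$ lists the vertices of $P$ and then those of $Q$, and $P^L$ lists the vertices of $P$ exactly $L$ times.

A \emph{continuous matching} of $P$ and $Q$ is a path from $(1,1)$ to $(|P|,|Q|)$ that is non-decreasing in both coordinates. A \emph{discrete matching} is a sequence of integer points from $(1,1)$ to $(|P|,|Q|)$ with steps $(1,0)$, $(0,1)$, and $(1,1)$. If a matching contains $(s,t)$, it \emph{matches} $P(s)$ and $Q(t)$. Its \emph{width} is the largest distance between matched points. The continuous Fréchet distance $\dF(P,Q)$ and the discrete Fréchet distance $\ddF(P,Q)$ are the smallest widths of matchings of the respective kind. Both satisfy the triangle inequality.

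\begin{observation}\label{obs:basic}
We have $\dF(P,Q)\leq\ddF(P,Q)$ and
$\ddF(P_1\circ P_2,Q_1\circ Q_2)\leq\max\{\ddF(P_1,Q_1),\ddF(P_2,Q_2)\}$.
Merging equal consecutive vertices of a curve does not change its distance to any other curve.
\end{observation}

Let $\dist$ be $\dF$ or $\ddF$, and let $\mathcal{P}$ be the family of input curves. For $z\in[1,\infty)$ and a set $\mathcal{Q}$ of centers, let
\[\cost_z(\mathcal{Q})=\Big(\sum_{P\in\mathcal{P}}\ \min_{Q\in\mathcal{Q}}\dist(P,Q)^z\Big)^{1/z},\]
and let $\cost_\infty(\mathcal{Q})$ be the largest distance to a nearest center. The values $z=1,2,\infty$ give the median, the square root of the means, and the center objective. We write $\OPT_{k,\ell}$ for the smallest cost of $k$ centers of complexity at most~$\ell$.

\section{Approximation Lower Bound for Short Centers}\label{sec:lower}
In this section, we first show that it is hard to overlay translates of sets of integers. We then represent the sets by 1-dimensional curves, so that the size of the overlay becomes the complexity of a center. In the last step we concatenate these curves.

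\subparagraph*{Overlaying Translates.}
An \emph{overlay instance} consists of an integer $u\geq1$ and non-empty sets $X_i,B_i\subseteq\{0,\dots,u\}$ for $i\in[n]$. We think of $B_i$ as a pattern and of $X_i$ as its legal shifts. For $I\subseteq[n]$, let $\tau(I)$ be the minimum of $|\bigcup_{i\in I}(x_i+B_i)|$ over all choices $x_i\in X_i$. Define
\[\tau=\tau([n])\qquad\text{and}\qquad\tau'=\min\{\tau(I)\mid I\subseteq [n],\ |I|\geq n/2\}.\]
If all patterns are $\{0\}$, computing $\tau$ is the hitting set problem. Larger patterns give a larger gap. The end of the next proof is the usual list-decoding argument for label cover, see~\cite{DS04}.

\begin{lemma}\label{lem:overlay}
Let $\beta\in(0,1)$. Given an overlay instance and an integer $K$, with $u$ and $K$ polynomially bounded in $n$, it is NP-hard to distinguish $\tau\leq K$ from $\tau'\geq 2^{(\log n)^\beta}K$.
\end{lemma}
\begin{proof}
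Apply \Cref{thm:pcp} with some $\beta'\in(\beta,1)$, and let $\Sigma=\{0,\dots,\sigma-1\}$ be the alphabet. We may assume that every constraint has a variable and is satisfiable on its own. Give every variable $w$ a color $\chi(w)\in[r]$. Under a random coloring, the variables of a constraint get distinct colors with probability at least $r!/r^r\geq e^{-r}$. By the method of conditional expectations, we find a coloring for which this happens for at least an $e^{-r}$ fraction of the constraints, and we delete the others. Let $n$ now be the number of remaining constraints. In a no-instance, at most an $e^r2^{-(\log n)^{\beta'}}$ fraction of them can be satisfied.

We write integers in base $D=2\sigma$ and index the lowest $r$ digits by the colors. Let $H$ be the set of numbers in $\{0,\dots,D^r-1\}$ with all digits in $\Sigma$. Let $H_c$ consist of the $\sigma^{r-1}$ numbers in $H$ whose digit $c$ is zero. Adding two numbers of $H$ causes no carry. An \emph{occurrence} of a variable $w$ is a pair of $w$ and a constraint that contains it. Give the occurrences distinct numbers $o\in\{0,\dots,rn-1\}$, and call $[oD^r,(o+1)D^r)$ the \emph{range} of~$o$.

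For constraint $i$, let $X_i$ be the set of all $x\in H$ such that assigning digit $\chi(w)$ of $x$ to each variable $w$ of the constraint satisfies it. Let $B_i$ be the union of the sets $oD^r+H_{\chi(w)}$ over all variables $w$ of the constraint and \emph{all} occurrences $o$ of $w$. Set $u=rnD^r$ and $K=rnD^{r-1}$.

Given a satisfying assignment, choose every $x_i\in X_i$ in agreement with it. In the range of an occurrence of $w$, every element of $\bigcup_i(x_i+B_i)$ has the value of $w$ as its digit $\chi(w)$. Each range thus contains at most $D^{r-1}$ elements, and $\tau\leq K$.

For a no-instance, let $I$ and $(x_i)_{i\in I}$ attain $\tau'$, and write $\tau'=gK$. Let $\Lambda(w)$ be the set of values that digit $\chi(w)$ of $x_i$ takes over the constraints $i\in I$ that contain~$w$. In the range of each occurrence of $w$, the union has at least $\sigma^{r-1}|\Lambda(w)|$ elements. Therefore,
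\[\sum_{i=1}^n\ \sum_{w\text{ in constraint }i}|\Lambda(w)|\leq gK/\sigma^{r-1}=2^{r-1}rgn.\]
The inner sum exceeds $\lambda=2^{r+1}rg$ for at most $n/4$ constraints, so it is at most $\lambda$ for at least $n/4$ constraints of~$I$. Assign to each variable $w$ with $\Lambda(w)\neq\emptyset$ a uniformly random element of $\Lambda(w)$. Each of these $n/4$ constraints is satisfied with probability at least $\lambda^{-r}$. Hence, $\lambda^{-r}/4\leq e^r2^{-(\log n)^{\beta'}}$. As $r$ is constant and $\beta'>\beta$, we get $g\geq2^{(\log n)^\beta}$ for large~$n$.
\end{proof}

\subparagraph*{The Curves.}
Fix an overlay instance and set
\[W=3u+1,\qquad M=Wu,\qquad T=30M(2n+1),\qquad L=2(T+M)+2.\]
The second copy of the instance is given by $X_{n+i}=WX_i$ and $B_{n+i}=WB_i$ for $i\in[n]$. All sets $X_j$ and $B_j$ with $j\in[2n]$ lie in $[0,M]$. Let $\Delta=\bigcup_{j=1}^{2n}(X_j-X_j)$ and note that $0\in\Delta$. For $i,j\in[2n]$ and $t\in\mathbb{Z}$, define $g_{ij}(t)$ by the first case that applies:
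\[g_{ij}(t)=\begin{cases}
3&\text{if } i=j\text{ and }t=0,\\
2&\text{if } t\in X_i-X_j,\\
1&\text{if } t\in X_i-X_j+\Delta,\\
0&\text{otherwise.}
\end{cases}\]
This follows Fréchet's embedding of a metric into $L_\infty$: the value $3-g_{ij}(t)$ plays the role of the distance to a base point~$i$. We have $g_{ij}(t)=0$ for $|t|>2M$. With $c_i=30Mi$, the spike heights of the $j$-th curve are
\[h_j(t)=2E(t)-2\sum_{i=1}^{2n}g_{ij}(t-c_i),\quad\text{where }
E(t)=\min\Big\{11,\max\Big\{0,\Big\lceil\frac{\min\{t,T+1-t\}}{M}\Big\rceil\Big\}\Big\}.\]
The function $E$ forms a ramp at each end, which allows the curves to slide. Call the integers $t$ with $10M<t\leq T-10M$ the \emph{core}. On the core, $E(t)=11$ and $h_j(t)\in\{16,18,20,22\}$. Outside of $[T]$, we have $h_j(t)=0$. For $j\in[2n]$, define
\[P_j=\langle0\rangle\circ\bigcirc_{t=1}^{T}\big(G_{j,t}\circ\langle h_j(t)\rangle\big)\circ\langle0\rangle,
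\qquad
G_{j,t}=\begin{cases}\langle-3,3\rangle^L&\text{if }t-15M\in B_j,\\ \langle-1,1\rangle^L&\text{otherwise.}\end{cases}\]
We call $G_{j,t}\circ\langle h_j(t)\rangle$ \emph{block} $t$ of $P_j$, and its last vertex \emph{spike}~$t$. Under legal shifts, the spikes of all curves fit together.

\begin{lemma}\label{lem:heights}
If $x\in X_j$ and $x'\in X_{j'}$, then $|h_j(s-x)-h_{j'}(s-x')|\leq2$ for all $s\in\mathbb{Z}$.
\end{lemma}
\begin{proof}
The numbers $t=s-x$ and $t'=s-x'$ differ by at most $M$, so $|E(t)-E(t')|\leq1$. This settles the case that neither is within $2M$ of a point $c_i$. Otherwise, both are within $3M$ of the same $c_i$. Then both lie in the core, and only the $i$-th term of either sum can be non-zero. Let $y=t-c_i$ and $y'=t'-c_i=y+x-x'$. By symmetry, it suffices to show $g_{ij'}(y')\geq g_{ij}(y)-1$.

If $g_{ij}(y)=3$, then $i=j$ and $y'=x-x'\in X_i-X_{j'}$, so $g_{ij'}(y')\geq2$. If $g_{ij}(y)=2$, then $y=\xi-\xi'$ with $\xi\in X_i$ and $\xi'\in X_j$. Thus $y'=(\xi-x')+(x-\xi')\in X_i-X_{j'}+\Delta$, so $g_{ij'}(y')\geq1$. In the other cases there is nothing to prove.
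\end{proof}

\begin{lemma}\label{lem:complete}
There is a curve $Q^*$ with $|Q^*|\leq5L\tau$ and $\ddF(P_j,Q^*)\leq1$ for all $j\in[2n]$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_n$ attain $\tau$, and let $x_{n+i}=Wx_i$. The set $U=\bigcup_{j=1}^{2n}(x_j+B_j)$ lies in $[0,2M]$ and has at most $2\tau$ elements. By \Cref{lem:heights}, for each $s$ there is a number $h(s)$ within distance $1$ of $h_j(s-x_j)$ for all~$j$. Define
\[Q^*=\langle0\rangle\circ\bigcirc_{s=1}^{T+M}\big(G_s\circ\langle h(s)\rangle\big)\circ\langle0\rangle,
\qquad
G_s=\begin{cases}\langle-2,2\rangle^L&\text{if }s-15M\in U,\\ \langle0\rangle&\text{otherwise.}\end{cases}\]
Then $|Q^*|\leq2+2(T+M)+2L|U|\leq L+4L\tau\leq5L\tau$.

For $t\in[T]$, match block $t$ of $P_j$ with block $s=t+x_j$ of $Q^*$. The spikes differ by at most~$1$. The zigzag $\langle-1,1\rangle^L$ has distance $1$ to both choices of $G_s$. If $G_{j,t}=\langle-3,3\rangle^L$, then $s-15M\in x_j+B_j\subseteq U$, so $G_s=\langle-2,2\rangle^L$ and the distance is again~$1$.

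The remaining blocks of $Q^*$ have $s\leq x_j$ or $s>T+x_j$. For them, $h_j(s-x_j)=0$ and $s\notin[15M,17M]$. So they lie in $[-1,1]$, and we match them, together with the end vertices of $Q^*$, to the first and the last vertex of $P_j$. \Cref{obs:basic} completes the proof.
\end{proof}

For the converse, we need to read off shifts from an arbitrary center. A 1-dimensional curve $P$ is a \emph{comb} if its first and last vertex are at most $3$ and no two consecutive vertices both exceed~$3$. The vertices that exceed $3$ are its \emph{teeth}. Each connected component of $\{t\mid P(t)>3\}$ contains exactly one tooth, and we call it the \emph{domain} of this tooth. On a domain, $P$ first increases and then decreases. A \emph{hill} of a curve $Q$ is a connected component of $\{s\mid Q(s)>6\}$ on which $Q$ takes a value of at least~$12$. Its \emph{height} is the maximum of $Q$ on it.

\begin{lemma}\label{lem:hills}
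Fix a continuous matching of width less than $3$ between a comb $P$ and a curve~$Q$. Then every hill of $Q$ is matched into the domain of a single tooth. The resulting map from hills to teeth is injective and preserves the order. Every tooth of value $h\geq15$ is the image of a hill. It is matched only to points of this hill, and the height of this hill differs from $h$ by less than~$3$.
\end{lemma}
\begin{proof}
The parameters matched to a hill form an interval on which $P>3$, so they lie in one domain. Suppose that two hills are mapped to the same tooth. Choose $s_1<s_2<s_3$ with $s_1$ and $s_3$ on these hills, $Q(s_1),Q(s_3)\geq12$, and $Q(s_2)\leq6$. They are matched to parameters $t_1\leq t_2\leq t_3$ of one domain with $P(t_1),P(t_3)>9>P(t_2)$, which is impossible. The map preserves the order because the matching is monotone.

A point matched to a tooth of value $h\geq15$ has a value greater than $h-3\geq12$. So it lies on a hill, and this hill is mapped to the tooth. Its height is less than $h+3$, since $P\leq h$ on the domain.
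\end{proof}

The next lemma allows additional pieces at the ends of the curves $P_j$. They will arise from the concatenation.

\begin{lemma}\label{lem:sound}
Let $Q$ be a 1-dimensional curve. Suppose that for every $j\in[2n]$ there are curves $A_j,A_j'$ with non-positive vertices such that $\dF(A_j\circ P_j\circ A_j',Q)<3$. Then $Q$ has at least $L\tau'$ vertices besides its first and last one.
\end{lemma}
\begin{proof}
Number the hills of $Q$ by $1,2,\dots$ in their order. For each $j$, fix a matching of width less than $3$ and apply \Cref{lem:hills} to the comb $A_j\circ P_j\circ A_j'$. The spikes of the core are consecutive teeth of value at least $16$, so they are the images of consecutive hills. Thus, there is an integer $y_j$ such that hill $t+y_j$ is mapped to spike $t$ of $P_j$ for all $t$ in the core. At most $10M$ teeth precede spike $10M+1$, which gives $-10M\leq y_j\leq0$. Let $U=\bigcup_{j=1}^{2n}(y_j+B_j)$. We proceed in three steps.

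\emph{Step 1: $Q$ has at least $L|U|$ inner vertices.}
Let $v=y_j+b$ with $b\in B_j$, and let $t=15M+b$. The zigzag $G_{j,t}=\langle-3,3\rangle^L$ lies between the spikes $t-1$ and $t$, which belong to the core. Its $2L$ vertices are matched to points of $Q$ that are smaller than $6$ and alternately negative and positive. By monotonicity, these points lie in the gap between the hills $15M+v-1$ and $15M+v$. So $Q$ changes its direction at least $2L-2\geq L$ times in this gap. Different elements of $U$ give different gaps.

\emph{Step 2: $y_i-y_j\in X_i-X_j+\Delta$ for all $i,j\in[2n]$.}
Since $h_i(c_i)=16$, hill $c_i+y_i$ has height less than~$19$. The number $t=c_i+y_i-y_j$ is within $10M$ of $c_i$, so it lies in the core. Hence, the same hill is mapped to spike $t$ of $P_j$, and $h_j(t)<22$. All other points $c_{i'}$ have distance at least $20M$ to $t$, so $h_j(t)=22-2g_{ij}(y_i-y_j)$. Therefore $g_{ij}(y_i-y_j)>0$. As $0\in\Delta$, each of the first three cases in the definition of $g_{ij}$ implies the claim.

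\emph{Step 3: $|U|\geq\tau'$.}
Let $i,j\in[n]$. By Step~2, $y_i-y_{n+j}=\xi-W\xi'+\theta$ with $\xi\in X_i$, $\xi'\in X_j$, and $\theta\in\Delta$. If $\theta$ comes from the first copy, then $|\theta|\leq u$ and we add it to the first term. Otherwise, it is a multiple of $W$ and we add it to the second term. In both cases we obtain integers $a_{ij}\in[-u,2u]$ and $b_{ij}$ such that
\[y_i-y_{n+j}=a_{ij}-Wb_{ij}\qquad\text{and}\qquad(a_{ij}\in X_i\ \text{ or }\ b_{ij}\in X_j).\]
One of the two alternatives holds for at least half of the $n^2$ pairs.

If it is the first one, there is a $j$ such that $I=\{i\mid a_{ij}\in X_i\}$ has at least $n/2$ elements. For $i\in I$, the set $a_{ij}+B_i$ lies in $[0,2u]$. So the map $v\mapsto(v-y_{n+j})\bmod W$ sends $y_i+B_i$ onto $a_{ij}+B_i$. The map does not depend on $i$, and thus $|U|\geq\tau(I)\geq\tau'$.

If it is the second one, there is an $i$ such that $J=\{j\mid b_{ij}\in X_j\}$ has at least $n/2$ elements. For $j\in J$ and $b\in B_j$, we have
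\[(y_{n+j}+Wb)-y_i+2u=W(b_{ij}+b)+(2u-a_{ij})\qquad\text{with}\qquad 0\leq2u-a_{ij}<W.\]
So the map $v\mapsto\lfloor(v-y_i+2u)/W\rfloor$ sends $y_{n+j}+B_{n+j}$ onto $b_{ij}+B_j$, and $|U|\geq\tau(J)\geq\tau'$.
\end{proof}

\subparagraph*{From One Far Curve to Almost All.}
\Cref{lem:sound} says nothing about a center that gives up one of the curves $P_j$. We use pairwise independent hashing to remove this option. Fix $\eta\in(0,1)$, let $\nu=2n$, and let $N$ be the smallest prime with $N^\eta\geq4\nu^2$. It is polynomial in~$n$. Let $f_1,\dots,f_{N^2}\colon[N]\to[\nu]$ be the functions
\[y\mapsto1+\big(((ay+b)\bmod N)\bmod\nu\big)\qquad\text{for }a,b\in[N].\]
The input of the clustering problem consists of the $N$ curves
\[C_y=\langle0,-15\rangle\circ\bigcirc_{i=1}^{N^2}\big(P_{f_i(y)}\circ\langle-15\rangle\big)\circ\langle0\rangle\qquad\text{for }y\in[N].\]

\begin{lemma}\label{lem:hash}
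If a 1-dimensional curve $Q$ satisfies $\dF(C_y,Q)<3$ for at least $N^\eta$ values of $y$, then $|Q|\geq N^2L\tau'/2$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of these values. For a uniformly random $i$ and a fixed $j\in[\nu]$, the events $f_i(y)=j$ for $y\in Y$ are pairwise independent. Each has probability at least $\lfloor N/\nu\rfloor/N\geq1/(2\nu)$. The number of events that occur has mean $\mu\geq2\nu$ and variance at most~$\mu$. By Chebyshev's inequality, it is zero with probability at most $1/(2\nu)$. A union bound over $j$ shows that $f_i(Y)=[\nu]$ for at least $N^2/2$ indices~$i$.

All vertices of the curves $P_j$ are at least $-3$. So the reflected curve $-C_y$ is a comb whose teeth are the $N^2+1$ reflected separators, each of value~$15$. By \Cref{lem:hills}, the curve $-Q$ has exactly $N^2+1$ hills, and for every $y\in Y$ they are mapped to the separators in their order. Choose parameters $s_0<\dots<s_{N^2}$, one on each of these hills. For $y\in Y$, the subcurve $Q[s_{i-1},s_i]$ is matched to a subcurve of $C_y$ that starts and ends in the domains of the two separators around $P_{f_i(y)}$. This subcurve has the form $A\circ P_{f_i(y)}\circ A'$, where $A$ and $A'$ have negative vertices. If $f_i(Y)=[\nu]$, then \Cref{lem:sound} applies to $Q[s_{i-1},s_i]$, and $Q$ has at least $L\tau'$ vertices strictly between $s_{i-1}$ and~$s_i$.
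\end{proof}

\begin{theorem}\label{thm:gap}
Let $\eta\in(0,1)$. Given an integer $\ell$ and $N$ curves in 1D with vertices in $\{-15,\dots,22\}$, it is NP-hard to distinguish the following cases.
\begin{enumerate}
\item Some curve of complexity at most $\ell$ has discrete Fréchet distance at most $1$ to all input curves.
\item Every curve of complexity at most $\ell\cdot2^{(\log\ell)^{1-\eta}}$ has continuous Fréchet distance less than $3$ to fewer than $N^\eta$ input curves.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply \Cref{lem:overlay} with $\beta=1-\eta/2$, construct $C_1,\dots,C_N$, and set $\ell=6N^2LK$. This takes polynomial time. If $\tau\leq K$, replace every $P_{f_i(y)}$ in the definition of $C_y$ by the curve $Q^*$ of \Cref{lem:complete}. The result does not depend on $y$ and has at most $3+N^2(5LK+1)\leq\ell$ vertices. By \Cref{obs:basic}, we are in the first case.

Now let $\tau'\geq2^{(\log n)^\beta}K$. By \Cref{lem:hash}, a curve at distance less than $3$ from at least $N^\eta$ input curves has complexity at least $\ell\cdot2^{(\log n)^\beta}/12$. Since $\log\ell=\Oh(\log n)$ and $\beta>1-\eta$, this exceeds $\ell\cdot2^{(\log\ell)^{1-\eta}}$ for large~$n$.
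\end{proof}

\begin{theorem}\label{thm:lower}
Fix $\eps,\eta\in(0,1)$, $z\in[1,\infty]$, a dimension $d\geq1$, and either variant of the Fréchet distance. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm, given $\ell$ and $N$ curves in $\mathbb{R}^d$, computes a set $\mathcal{Q}$ of at most $N^{1-\eta}$ curves of complexity at most $\ell\cdot2^{(\log\ell)^{1-\eta}}$ with
\[\cost_z(\mathcal{Q})\leq(3-\eps)\OPT_{1,\ell}.\]
In particular, for every fixed $k\geq1$ it is NP-hard to approximate $(k,\ell)$-median within $3-\eps$ and $(k,\ell)$-means within $9-\eps$.
\end{theorem}
\begin{proof}
Take an instance from the proof of \Cref{thm:gap} with parameter $\eta/2$ and place it on the first coordinate axis. Run the algorithm and project its output onto this axis, which increases no distance to an input curve. Then count the input curves that have continuous Fréchet distance less than $3$ to a projected center. This takes polynomial time~\cite{AG95}.

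In the second case of \Cref{thm:gap}, the count is less than $N^{1-\eta}N^{\eta/2}=N^{1-\eta/2}$. In the first case, $\cost_z(\mathcal{Q})\leq(3-\eps)N^{1/z}$. By the power mean inequality and \Cref{obs:basic}, the average continuous distance to the nearest center is then at most $3-\eps$, so the count is at least $\eps N/3$. For large $N$, this separates the two cases. The last statement follows from $\OPT_{k,\ell}\leq\OPT_{1,\ell}$.
\end{proof}

\section{\texorpdfstring{\boldmath $(2+1/q)$-Approximation}{(2+1/q)-Approximation} with Longer Centers in 1D}\label{sec:tradeoff}
In this section, we beat the factor $3$ for the discrete Fréchet distance in 1D with centers whose complexity is polynomial in~$\ell$. We compute one candidate center for each input curve and select $k$ candidates.

\subparagraph*{Selecting the Centers.}
A curve $R$ is a \emph{$\gamma$-proxy} of $P$ if $\dist(R,Q)\leq\gamma\cdot\dist(P,Q)$ for every curve $Q$ of complexity at most~$\ell$. The following argument is standard and works in every dimension and for both variants. For $z=\infty$ it is that of~\cite{BDG19}.

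\begin{lemma}\label{lem:select}
Given a $\gamma$-proxy of every input curve, some set of at most $k$ proxies has cost at most $(1+\gamma)\OPT_{k,\ell}$. Such a set can be found in polynomial time if $k$ is fixed or $z=\infty$.
\end{lemma}
\begin{proof}
For each optimal center $Q$ with a non-empty cluster, select the proxy $R$ of the curve $P^*$ of this cluster that is closest to~$Q$. Every $P$ in the cluster satisfies
\[\dist(P,R)\leq\dist(P,Q)+\gamma\dist(P^*,Q)\leq(1+\gamma)\dist(P,Q).\]
For fixed $k$, we try all $N^k$ selections. For $z=\infty$, start with the proxy of any input curve and repeatedly add the proxy of an input curve farthest from the current centers. Two of the first $k+1$ curves chosen in this way belong to the same optimal cluster. The later one is within $(1+\gamma)\OPT_{k,\ell}$ of the proxy of the earlier one. It was a farthest curve when it was chosen, so the first $k$ proxies have at most this cost.
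\end{proof}

\subparagraph*{Computing the Proxies.}
Let $P$ be a 1-dimensional curve of complexity $m$, and let $\delta$ be its smallest discrete Fréchet distance to a curve of complexity at most~$\ell$. In $\Oh(m\log m)$ time, one can compute $\delta$ and split $P$ into at most $\ell$ pieces, each contained in an interval of length $2\delta$~\cite[Section~4]{Blank26}. Divide each of these intervals into $q$ equal parts, and move every vertex of the piece to the midpoint of its part. The resulting curve $P'$ satisfies $\ddF(P,P')\leq\delta/q$. For $q=2$, this is the compressed simplification of~\cite{Blank26}.

It remains to shorten $P'$. Driemel, Höckendorff, Psarros, and Sohler~\cite{DHPS25} shorten a rounded curve to a complexity bounded by a non-explicit function of $\ell$ and the accuracy, while preserving all distances to curves of complexity $\ell$; see also~\cite{DHPSY26}. We only need that these distances do not increase. Say that $R$ \emph{replaces} $V$ if $\ddF(V,Q)\leq\rho$ implies $\ddF(R,Q)\leq\rho$ for all $\rho\geq\delta$ and all 1-dimensional curves $Q$ with $|Q|\leq\ell$.

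\begin{observation}\label{obs:replace}
If $R_1$ replaces $V_1$ and $R_2$ replaces $V_2$, then $R_1\circ R_2$ replaces $V_1\circ V_2$.
\end{observation}
Indeed, a discrete matching of $V_1\circ V_2$ and $Q$ splits into matchings of $V_1$ with $Q[1,j]$ and of $V_2$ with $Q[j',|Q|]$, where $j'\in\{j,j+1\}$. The corresponding matchings for $R_1$ and $R_2$ are joined by the same step.

\begin{lemma}\label{lem:shorten}
Let the vertices of $V$ take at most $q$ different values, all in an interval of length~$2\delta$. Then a curve of complexity at most $(\ell+2)^{q-1}$ that replaces $V$ can be computed in $\Oh(q|V|)$ time.
\end{lemma}
\begin{proof}
We use induction on~$q$. If there is only one value, a single vertex replaces~$V$. Otherwise, let $a<b$ be the smallest and the largest value. Deleting all other vertices and merging equal consecutive ones leaves a curve that alternates between $a$ and~$b$. Let $w$ be its complexity.

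If $w\leq\ell$, we cut $V$ into $w$ pieces, each of which avoids $a$ or~$b$. By induction and \Cref{obs:replace}, we get a replacement with at most $\ell(\ell+2)^{q-2}$ vertices.

If $w>\ell$, write $V=V_1\circ V_2\circ V_3$, where $V_2$ extends from the first to the last vertex with a value in $\{a,b\}$. Let $A$ be the curve that alternates between $a$ and $b$, has the same first and last vertex as $V_2$, and has complexity $\ell+1$ or $\ell+2$. We claim that $A$ replaces~$V_2$.

Let $\ddF(V_2,Q)\leq\rho$ with $\rho\geq\delta$ and $|Q|\leq\ell$. Choose $w$ vertices of $V_2$ that alternate between $a$ and $b$, and a matched vertex of $Q$ for each. Since $w>|Q|$, two consecutive ones get the same vertex $Q(j^*)$, which is therefore within $\rho$ of both $a$ and~$b$. If $|Q|=1$, this proves the claim, so let $|Q|\geq 2$. Every vertex $Q(j)$ is within $\rho$ of a point of $[a,b]$. As $b-a\leq2\rho$, it is within $\rho$ of some $e_j\in\{a,b\}$. For $e_1$ and $e_{|Q|}$ we can take the first and the last vertex of~$V_2$. After merging equal consecutive vertices, $\langle e_1,\dots,e_{|Q|}\rangle$ is an alternating curve with the same end vertices as $A$ and complexity at most~$\ell$. So it is shorter than $A$ by an even number~$2i$. Substitute for $e_{j^*}$ an alternating sequence of $2i+1$ vertices that starts and ends with $e_{j^*}$, and match all of them to $Q(j^*)$. The new curve has distance at most $\rho$ to $Q$, and merging turns it into~$A$. This proves the claim.

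The curves $V_1$ and $V_3$ take at most $q-2$ values. For $q=2$ they are empty. For $q\geq3$, we replace them recursively and obtain at most $(\ell+2)+2(\ell+2)^{q-3}\leq(\ell+2)^{q-1}$ vertices in total. The recursion has at most $q$ levels, and each takes linear time.
\end{proof}

\begin{theorem}\label{thm:tradeoff}
Consider 1-dimensional curves under the discrete Fréchet distance, and let $k$ be fixed or $z=\infty$. For every integer $q\geq1$, one can compute in polynomial time at most $k$ centers of complexity at most $\ell(\ell+2)^{q-1}$ whose cost is at most $(2+1/q)\OPT_{k,\ell}$.
\end{theorem}
\begin{proof}
For each input curve $P$, apply \Cref{lem:shorten} to the pieces of $P'$. By \Cref{obs:replace}, this gives a curve $R$ of the stated complexity that replaces~$P'$. Let $|Q|\leq\ell$ and $\rho=\ddF(P,Q)+\delta/q$. Since $\ddF(P,Q)\geq\delta$, we have $\delta\leq\rho\leq(1+1/q)\ddF(P,Q)$. The triangle inequality gives $\ddF(P',Q)\leq\rho$, and hence $\ddF(R,Q)\leq\rho$. So $R$ is a $(1+1/q)$-proxy of $P$, and we apply \Cref{lem:select}.
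\end{proof}

\section{\texorpdfstring{\boldmath $(3+\eps)$-Approximation}{(3+eps)-Approximation} for a Fixed Number of Centers}
In this section, we combine \Cref{lem:select} with known simplification algorithms to show that \Cref{thm:lower} is tight. Let the dimension be fixed, and let $\delta$ be the smallest distance from $P$ to a curve of complexity at most~$\ell$. By the triangle inequality, every curve within distance $\alpha\delta$ of $P$ is a $(1+\alpha)$-proxy of~$P$.

For the discrete Fréchet distance, a curve of complexity at most $\ell$ at distance $\delta$ can be computed in polynomial time~\cite{BJWYZ08}. This also covers the continuous distance for $\ell=1$, where the two variants agree. For the continuous distance and $\ell\geq2$, the best vertex-restricted simplification gives a number $\hat\delta\in[\delta,4\delta]$ in polynomial time~\cite{God91,AHMW05}. Given an error bound $\rho$, Guibas, Hershberger, Mitchell, and Snoeyink~\cite{GHMS93} compute a curve of minimum complexity within distance $\rho$ of a planar curve. By projection, this works in 1D as well. In any fixed dimension, Cheng, Huang, and Jiang~\cite{CHJ25} compute a curve within distance $(1+\eps)\rho$ that has at most twice the minimum complexity for~$\rho$. Both algorithms take polynomial time. We try the values $\rho=(1+\eps)^i\hat\delta/4$ for $i=0,1,\dots$ until the output has complexity at most $\ell$, respectively $2\ell$. This happens at the latest for the first $\rho\geq\delta$, so the error is at most $(1+\eps)^2\delta$. Rescaling $\eps$ and applying \Cref{lem:select} gives the upper bounds below, and \Cref{thm:lower} gives the lower bound.

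\begin{theorem}\label{thm:upper}
Fix $k$, $d$, $z$, and $\eps>0$. For curves in $\mathbb{R}^d$, one can compute in polynomial time at most $k$ centers
\begin{itemize}
\item of complexity at most $\ell$ and cost at most $3\cdot\OPT_{k,\ell}$ for the discrete Fréchet distance,
\item of complexity at most $\ell$ and cost at most $(3+\eps)\OPT_{k,\ell}$ for the continuous Fréchet distance if $d\leq2$, and
\item of complexity at most $2\ell$ and cost at most $(3+\eps)\OPT_{k,\ell}$ for the continuous Fréchet distance if $d\geq 3$.
\end{itemize}
Unless $\mathrm{P}=\mathrm{NP}$, none of these factors can be replaced by a constant smaller than~$3$.
\end{theorem}

\end{document}
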